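\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{{GL}_3(\CC)}

\title[Exceptional quotients via multiplicities]
{Exceptional quotient singularities via multiplicities of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

Following Shokurov \cite{Sh1}, one calls a singularity {\it exceptional}
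when no log canonical boundary on it admits two exceptional divisors of
discrepancy $-1$ (see Definition \ref{def-exc}). This is a condition on
all boundaries at once. Markushevich and Prokhorov discovered that for
three-dimensional quotients it can be read off from forms of degree at
most three.

\begin{theorem}[{\cite[Theorem 1.2]{MP2}}]\label{main}
Let $G\subset\GL$ be a finite group containing no reflections. Then
$\CC^3/G$ is exceptional at the image of the origin exactly when $G$
admits no semiinvariant of degree $1$, $2$ or $3$.
\end{theorem}

The proof in \cite{MP2} rests on three general theorems: inversion of
adjunction, the Koll\'ar--Shokurov connectedness theorem, and Shokurov's
theorem \cite[6.9]{Sh} on the log canonical locus of a surface with
$K+D\equiv0$. The shortest later argument known to us comes from the work
of Cheltsov and Shramov \cite[Sect.~2, 3]{CS}. It keeps the reduction to
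a pair on $\PP^2$ and treats that pair by Nadel vanishing. Both arguments
are brief once these theorems are granted.

The aim of this note is to give a short proof which needs none of them,
nor any other vanishing theorem, nor the classification of finite linear
groups. Its main tools are B\'ezout's theorem, orthogonality of
characters, and differentiation. The point is that invariant curves
satisfy a bound stronger than the log terminality sought in
\cite{MP2}, and that this bound can be proved by counting.

\begin{proposition}\label{third}
Let $G\subset\GL$ be a finite group with no semiinvariants of degree
$\le3$. Then a $G$-invariant curve of degree $d$ in $\PP^2$ has
multiplicity at most $d/3$ at every point.
\end{proposition}

With multiplicities under control, one can estimate discrepancies
directly on the threefold, by differentiating the equation of the
boundary until it becomes a unit (Lemma \ref{deriv}). This takes the
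place of inversion of adjunction.

Several ingredients have earlier sources. The passage to $\CC^3$, the
blow-up of the origin and the use of an invariant curve of least degree
are taken from \cite{MP1}, \cite{MP2}. The closest predecessor of
Proposition \ref{third} is \cite[Lemma 2.8]{MP1}, where the inequality
(\ref{count}) below is derived from the genus formula for irreducible
curves and then applied to Klein's group. The bound on orbits in Lemma
\ref{nine} is known from the classification, see \cite{Sa}; the last
step of our proof of it is a standard argument on unitary $2$-designs,
cf.~\cite{BNRT}. Lemma \ref{deriv} refines the classical bound for the
log canonical threshold by the multiplicity \cite[8.10]{Ko}. For earlier
comparisons of derivatives with discrepancies, see \cite[Sect.~4]{ELSV}.
None of these results is assumed below.

In Section \ref{s-1} we fix the terminology and prove the local estimate.
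Section \ref{s-2} is devoted to quotients; Proposition \ref{third} and
both implications of Theorem \ref{main} are proved there.

\section{Basics on discrepancies}\label{s-1}

We work with algebraic varieties over $\CC$, in the standard language of
\cite{KM}.

\begin{definition}
Let $Y$ be a normal variety. A {\it divisor over} $Y$ is a prime divisor
$E$ on a normal variety $Y'$ with a birational morphism
$f\colon Y'\to Y$. We identify it with its valuation $v_E$. The closure
of $f(E)$ is the {\it center} of $E$, and $E$ is {\it exceptional} if its
center has codimension $\ge2$. If $D$ is a real divisor with $K_Y+D$
$\RR$-Cartier, the {\it discrepancy} $a(E,Y,D)$ is the coefficient of $E$
in $K_{Y'}-f^*(K_Y+D)$. The pair $(Y,D)$ is {\it log canonical} if all
its discrepancies are $\ge-1$. A {\it boundary} is a real divisor with
coefficients in $[0,1]$.
\end{definition}

For smooth $Y$ we have $a(E,Y,D)=a(E,Y,0)-v_E(D)$, and $a(E,Y,0)$ is the
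order along $E$ of a local generator of the canonical sheaf of $Y$.

\begin{definition}[{\cite[1.5]{Sh1}}]\label{def-exc}
A normal germ $(X\ni P)$ is {\it exceptional} if, for each boundary $D$
with $(X,D)$ log canonical, the equality $a(F,X,D)=-1$ holds for at most
one exceptional divisor $F$ over $X$.
\end{definition}

As usual for germs, $X$ may be shrunk around $P$ once $D$ is given. The
next lemma is the only estimate of discrepancies that we need.

\begin{lemma}\label{deriv}
Let $E$ be a divisor over a smooth threefold $W$, let $v=v_E$, and let
$x,y,z$ be local coordinates centered at a point $Q$ of the center of
$E$. Let $R$ be an effective real divisor whose support does not contain
the axis $L=\{y=z=0\}$. If $m:=(R\cdot L)_Q\le1$, then
$$
a(E,W,R)+1\ \ge\ (1-m)\,v(x)+v(y)+v(z).
$$
\end{lemma}

\begin{proof}
Put $\delta=a(E,W,0)+1-v(y)-v(z)$. At the generic point of $E$, a nonzero
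rational function has the form $h=ut^k$, where $u$ is a unit and $t$ is
an equation of $E$. So $dh/h=k\,dt/t+du/u$. Since $dt\wedge dt=0$, the
form
$$
\frac{dh}{h}\wedge\frac{dy}{y}\wedge\frac{dz}{z}
=\frac{\partial_xh}{hyz}\;dx\wedge dy\wedge dz
$$
has at most a simple pole along $E$. In other words,
\begin{equation}\label{drop}
v(h)\le v(\partial_xh)+\delta .
\end{equation}
For $h=x$ this gives $\delta\ge v(x)$.

Now let $h$ be a local equation of a component $R_i$ of $R$, and let
$n=(R_i\cdot L)_Q$ be the order of $h(x,0,0)$. Then $\partial_x^nh$ is a
unit at $Q$, so $v(\partial_x^nh)=0$. Applying (\ref{drop}) $n$ times, we
get $v(R_i)\le n\delta$. Summation over the components gives
$v(R)\le m\delta$. Hence
$$
a(E,W,R)+1-v(y)-v(z)=\delta-v(R)\ge(1-m)\delta\ge(1-m)\,v(x).
$$
\end{proof}

\begin{remark}\label{snc}
For $R=0$ the lemma reads $a(E,W,0)+1\ge v(xyz)$. This is the familiar
fact that a boundary with simple normal crossings on a smooth threefold
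is log canonical.
\end{remark}

\section{Quotients $\CC^3/G$}\label{s-2}

Let $V=\CC^3$, let $G\subset\GL$ be finite, let $\pi\colon V\to X=V/G$ be
the quotient map, and put $P=\pi(0)$. Semiinvariants of degree $d\ge1$
are the equations of the $G$-invariant curves of degree $d$ in
$\PP^2=\PP(V)$; such curves may be reducible or nonreduced. We fix a
$G$-invariant Hermitian inner product on $V$. Taking orthogonal
complements turns an invariant set of $k$ points of $\PP^2$ into an
invariant set of $k$ lines, and conversely.

We begin with the standard translation of the problem from $X$ to $V$
(cf.~\cite[5.20]{KM}).

\begin{lemma}\label{up}
Suppose that $G$ contains no reflections. Then $(X\ni P)$ is exceptional
if and only if, for every $G$-invariant log canonical boundary $D'$ on
$(V\ni0)$, the exceptional divisors $E$ with $a(E,V,D')=-1$ form at most
one $G$-orbit.
\end{lemma}

\begin{proof}
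The map $\pi$ is \'etale in codimension one. Hence $D\mapsto D'=\pi^*D$
identifies boundaries on $X$ with invariant boundaries on $V$, and
$K_V+D'=\pi^*(K_X+D)$. Here every Weil divisor on $X$ is $\QQ$-Cartier,
as one sees by taking the norm of an equation of its preimage.

The divisors over a threefold are those discrete valuations of its
function field which have a center on it and whose residue field has
transcendence degree $2$ over $\CC$ \cite[2.45]{KM}. Since $\pi$ is
finite, these properties are preserved by restriction and extension of
valuations in the Galois extension $\CC(V)/\CC(X)$. So the divisors $F$
over $X$ correspond to the $G$-orbits of divisors $E$ over $V$. The
centers of $E$ and $F$ have the same dimension.

If $r$ is the ramification index of $E$ over $F$, then near a general
point of $E$ the map of models is $(t,u_1,u_2)\mapsto(t^r,u_1,u_2)$ in
suitable analytic coordinates. Its Jacobian has order $r-1$, whence
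$$
a(E,V,D')+1=r\,\bigl(a(F,X,D)+1\bigr).
$$
Thus both conditions $a\ge-1$ and $a=-1$ are preserved by the
correspondence.
\end{proof}

\subsection{}\label{blow}
Denote by $\sigma\colon W\to V$ the blow-up of $0$, and by $S=\PP^2$ its
exceptional divisor. For a boundary $D'$ on $(V\ni0)$, put
$\mu=\mult_0D'$, let $R$ be the proper transform of $D'$, and let
$B=R|_S$. Then $B$ is an effective real divisor of degree $\mu$ on $S$,
invariant if $D'$ is, and
\begin{equation}\label{crepant}
K_W+(\mu-2)S+R=\sigma^*(K_V+D').
\end{equation}
In particular, $a(S,V,D')=2-\mu$.

\begin{lemma}\label{nonexc}
If $G$ contains no reflections and has a semiinvariant of degree $\le3$,
then $(X\ni P)$ is not exceptional.
\end{lemma}

\begin{proof}
Let $C\subset\PP^2$ be an invariant curve of least degree $d\le3$. It is
reduced. If it is singular, then $d\ge2$, so there is no invariant line.
One singular point would give an invariant line by orthogonality, and two
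would span one. Hence a singular $C$ has at least three singular points,
and so is a triangle. In any case $C$ has simple normal crossings.

The invariant forms of degree $N=2|G|$ have no common zero in $\PP^2$:
given a point, take $\prod_{g\in G}(g\ell)^2$, where the linear form
$\ell$ vanishes nowhere on its orbit. By Bertini's theorem, a general
such form defines a smooth curve $M$ such that $C+M$ has simple normal
crossings. Let $D'$ be the cone over
$$
B=C+\frac{3-d}{N}\,M .
$$
It is an invariant boundary with $\mu=3$.

The variety $W$ is a line bundle over $\PP^2$ with zero section $S$, and
$R$ is the preimage of $B$. So $S+R$ is a boundary with simple normal
crossings, and $(V,D')$ is log canonical by (\ref{crepant}) and Remark
\ref{snc}. The divisor $S$ has discrepancy $-1$. Blowing up a component
of $C\subset S$ in $W$, we get another exceptional divisor, of
discrepancy $1-1-1=-1$. It is not in the orbit of $S$, because $S$ is
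invariant. Now apply Lemma \ref{up}.
\end{proof}

For the opposite implication we will show that $S$ is the only
exceptional divisor which can have discrepancy $-1$. The following
criterion, in which the group plays no role, reduces this to plane
geometry.

\begin{proposition}\label{check}
In the notation of \ref{blow}, assume that $\mu\le3$, that all
coefficients of $B$ are $<1$, and that $\mult_QB\le1$ for all $Q\in S$.
Then $a(E,V,D')>-1$ for every exceptional divisor $E\ne S$ over
$(V\ni0)$.
\end{proposition}

\begin{proof}
For $Q\in S$ we have $\mult_QR\le\mult_QB\le1$. Multiplicity is upper
semicontinuous and $\sigma$ is proper, so after shrinking $V$ we have
$\mult_QR\le1$ for all $Q\in W$. Put $v=v_E$. As $\mu\le3$, formula
(\ref{crepant}) gives $a(E,V,D')\ge a(E,W,R)-v(S)$. It is therefore
enough to choose $Q$ and $x,y,z$ in Lemma \ref{deriv} so that
\begin{equation}\label{goal}
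m\le1,\qquad v(S)\le v(z),\qquad (1-m)\,v(x)+v(y)>0 .
\end{equation}
The center $Z$ of $E$ on $W$ is a point or a curve. Let $Q$ be a general
point of $Z$. A coordinate has positive value under $v$ if it vanishes on
$Z$.

{\it $Z$ is a point of $S$.} Take $S=\{z=0\}$, with $L$ of general
direction in $S$. Then $m=\mult_QB\le1$ and $v(y)>0$.

{\it $Z$ is a curve in $S$.} Take $S=\{z=0\}$ and $Z=\{x=z=0\}$. Then $m$
is the coefficient of $Z$ in $B$, so $m<1$, and $v(x)>0$.

{\it $Z\not\subset S$.} Here $v(S)=0$. Take $x,y$ vanishing on $Z$, and
add general multiples of $x$ to $y$ and $z$ to make the direction of $L$
general. Then $m=\mult_QR\le1$ and $v(y)>0$.

In each case (\ref{goal}) holds.
\end{proof}

It remains to bound the multiplicities of invariant curves. First we
bound the orbits.

\begin{lemma}\label{nine}
If $G$ has no semiinvariants of degree $\le3$, then every $G$-orbit in
$\PP^2$ has at least nine points.
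\end{lemma}

\begin{proof}
{\it Step 1: there is no nonempty invariant set of at most four points.}
A set of $k\le3$ points would give an invariant union of $k$ lines.
Consider a set of four points. If some line contains three of them, this
line is unique, hence invariant. Otherwise the three diagonal points of
the quadrangle form an invariant set. Both cases are impossible.

{\it Step 2: $\Sym^2V^*$ is irreducible.} If not, by complete
reducibility it has a nonzero invariant subspace $U$ of dimension $\le3$.
The linear system of conics given by $U$ has no fixed part, for that
would be an invariant curve of degree $\le2$. So it has at most four base
points, and by Step 1 it has none. Therefore $\dim U=3$, and a basis of
$U$ defines a finite map $\CC^3\to\CC^3$. The Jacobian determinant of
this map is a nonzero semiinvariant of degree $3$, a contradiction.

{\it Step 3.} By Step 1, $V$ is irreducible, and hence so is
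$\Lambda^2V\simeq V^*\otimes\det$. Thus
$V\otimes V=\Sym^2V\oplus\Lambda^2V$ is a sum of two nonisomorphic
irreducible representations. If $\chi$ is the character of $V$, we get
$$
\langle\chi\bar\chi,\chi\bar\chi\rangle
=\frac1{|G|}\sum_{g\in G}|\chi(g)|^4=\langle\chi^2,\chi^2\rangle=2 .
$$
So $\End V$ is also a sum of two nonisomorphic irreducible
representations. Its only proper nonzero invariant subspaces are
therefore the scalars and the traceless operators. Now attach to each
point of an orbit the orthogonal projector onto the corresponding line in
$V$. These projectors span an invariant subspace, and they are neither
scalar nor traceless. Hence they span $\End V$, which has dimension $9$.
\end{proof}

\subsection{Invariant curves}
\subsubsection*{Proof of Proposition \ref{third}}
Degree and multiplicity are additive, so we may assume that the curve $C$
is reduced and that $G$ permutes its components transitively. Suppose
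that $C$ has a point of multiplicity $m$ with $d\le3m-1$. Since $d\ge4$,
we have $m\ge2$. The orbit of this point consists of $k\ge9$ points, all
of multiplicity $m$ on $C$.

Let $k=9$. The cubics through the orbit form a nonempty invariant linear
system. It has no fixed part, for that would be an invariant curve of
degree $\le3$. So its general member has no common component with $C$,
and B\'ezout's theorem gives $9m\le3d$, a contradiction.

Let $k\ge10$. Choose coordinates in which the equation $\psi$ of $C$ is
monic of degree $d$ in $x_1$. Being squarefree, $\psi$ is prime to
$\partial\psi/\partial x_1$. The latter form has multiplicity $\ge m-1$
at each point of the orbit. By B\'ezout's theorem,
$$
km(m-1)\le d(d-1)\le(3m-1)(3m-2)=9m(m-1)+2,
$$
that is,
\begin{equation}\label{count}
(k-9)\,m(m-1)\le2 .
\end{equation}
Hence equality holds throughout, with $k=10$, $m=2$, $d=5$. The
components of $C$ have equal degrees, so $C$ is irreducible or consists
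of five lines. An irreducible quintic has at most six singular points.
Five lines give an invariant set of five points, contrary to Lemma
\ref{nine}. \qed

\subsection{Exceptionality}
\subsubsection*{Proof of Theorem \ref{main}}
One implication is Lemma \ref{nonexc}. For the other, suppose that $G$
has no semiinvariants of degree $\le3$, and let $D'$ be an invariant log
canonical boundary on $(V\ni0)$. In the notation of \ref{blow},
$a(S,V,D')\ge-1$ means that $\deg B=\mu\le3$. Write $B=\sum b_iC_i$,
where the $C_i$ are reduced invariant curves without common components.
Since $\deg C_i\ge4$, we have $b_i\le3/4$. By Proposition \ref{third},
$$
\mult_QB\le\frac13\sum b_i\deg C_i\le1\qquad\text{for all }Q\in S .
$$
By Proposition \ref{check}, no exceptional divisor other than $S$ has
discrepancy $-1$. So $(X\ni P)$ is exceptional by Lemma \ref{up}. \qed

\begin{remark}
The constant $1/3$ in Proposition \ref{third} cannot be lowered. The
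Hessian group has no semiinvariants of degree $\le3$
\cite[Sect.~3]{MP2}, and it preserves the union of the four triangles of
the Hesse pencil. This curve has degree $12$ and nine points of
multiplicity $4$.
\end{remark}

\end{document}
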